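\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\slk}{\operatorname{sl}}

\title{Making cobordisms symplectic with round handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Eliashberg--Murphy existence theorem for
Liouville cobordisms with overtwisted concave boundary. An explicit Liouville
form on a round handle replaces their induction on the dimension.
\end{abstract}

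\section{Introduction}

\subsubsection*{Liouville cobordisms}

A $1$-form $\lambda$ is called \emph{Liouville} if $d\lambda$ is symplectic.
Its \emph{Liouville field} $Z$ is defined by $\iota(Z)d\lambda=\lambda$. A
\emph{Liouville structure} on a compact cobordism $W$ is a Liouville form whose
field points strictly inward along $\p_-W$ and strictly outward along $\p_+W$.
It induces contact structures on $\p_\pm W$. All contact structures below are
cooriented, and contact maps preserve coorientations.

An \emph{almost symplectic cobordism} between contact manifolds
$(\p_\pm W,\xi_\pm)$ is a cobordism $W$ with a non-degenerate $2$-form $\eta$
such that $\eta=d\lambda_\pm$ near $\p_\pm W$, where the Liouville forms
$\lambda_\pm$ satisfy the above transversality conditions and induce $\xi_\pm$.
As in \cite{EM}, a homotopy of almost symplectic forms relative to $\p W$ is
allowed to multiply the form by a positive factor along $\p W$.

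Our goal is a new proof of the main theorem of \cite{EM}.

\begin{theorem}[Eliashberg--Murphy]\label{thm:main}
Let $(W,\eta)$ be a connected almost symplectic cobordism of dimension
$2n\geq4$ whose contact ends $(\p_\pm W,\xi_\pm)$ are both non-empty. Assume
that
\begin{itemize}
\item $\p_-W$ has an overtwisted component;
\item if $n=2$, then $\p_+W$ has an overtwisted component too.
\end{itemize}
Then $W$ carries a Liouville structure $\lambda$ which induces $\xi_\pm$ and
for which $d\lambda$ is homotopic to $\eta$ relative to $\p W$.
\end{theorem}

\subsubsection*{Overtwisted contact structures}

Apart from textbook material, the proof uses the two theorems below. Both are
also used in \cite{EM} and are independent of that paper.

We represent an \emph{almost contact structure} on a $(2n-1)$-manifold by a
$1$-form $\alpha$ and a $2$-form $\om$ with $\alpha\wedge\om^{n-1}\neq0$. This
differs from the usual definition by a contractible choice. A contact form
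gives the pair $(\alpha,d\alpha)$.

\begin{theorem}[{\cite{Eli89}, \cite[Theorems 1.1 and 1.2]{BEM}}]\label{thm:BEM}
Let $Y$ be a compact manifold of dimension $2n-1\geq3$, and let $A\supset\p Y$
be a closed subset whose complement has finitely many components.
\begin{itemize}
\item[(a)] An almost contact structure which is contact near $A$ is homotopic
relative to $A$ to a contact structure which is overtwisted on each component
of $Y\setminus A$.
\item[(b)] Suppose that a path of almost contact structures is constant near
$A$, and that its ends are contact and overtwisted on each component of
$Y\setminus A$. Then it can be deformed, relative to its ends and to $A$, into
a path of contact structures.\footnote{The parametric statement in \cite{BEM}
keeps an overtwisted disc fixed. To reduce (b) to it, move an overtwisted disc
of one end to an overtwisted disc of the other by a smooth isotopy. On the
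moving disc the path becomes a loop of almost contact structures. This loop
contracts because $SO(2n)/U(n)$ is simply connected.}
\end{itemize}
\end{theorem}

The second theorem is needed only once, to make $\p_+W$ overtwisted when $n>2$.
The definition of a loose Legendrian will play no role.

\begin{theorem}\label{thm:loose}
In a connected contact manifold of dimension at least $5$:
\begin{itemize}
\item[(a)] every Legendrian embedding of a sphere is formally Legendrian
isotopic to a loose one \textup{(\cite{Mur}, see also \cite[Chapter 7]{CE});}
\item[(b)] contact $(+1)$-surgery on a loose Legendrian sphere gives an
overtwisted manifold \textup{(\cite[Theorem 1.1]{CMP}).}
\end{itemize}
\end{theorem}

\subsubsection*{Handles of high index}

The difficulty in Theorem \ref{thm:main} lies in the handles of index greater
than $n$, which have no Weinstein model. Our proof rests on three observations.

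First, it is enough to find \emph{one} Liouville structure on each type of
handle. Nothing has to be known about its boundary contact structures or its
homotopy class, since Theorem \ref{thm:BEM} takes care of both.

Second, Liouville handles can be multiplied, and a handle of index $k$ splits
into a handle of index $k-2$ and a round handle of index $k-1$. This leaves two
models to construct: the $4$-dimensional handle of index $3$, and the round
handle $(S^1\times D^{2n-2})\times D^1$ for $n\geq3$.

The third observation is the main one. A compact contact ball cannot be
embedded in itself so as to expand the contact form, because the volume would
grow. But a standard ball of dimension at least $3$ can be \emph{immersed} in
itself in this way, by winding it many times around a torus. One extra
coordinate turns the immersion into an embedding of $D^{2n-2}$ in its own
interior. The mapping torus of this embedding, multiplied by a short interval,
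is the required round handle, and its Liouville form is given by the single
formula \eqref{eq:lambda}.

\subsubsection*{Historical remarks}

The proof in \cite{EM} is the only earlier one known to us. It proceeds by
induction on $n$. A codimension $2$ submanifold of a handle is given a
symplectic form with a conical singularity. This submanifold and a transverse
disc through the singular point are drilled out, and a calculus of sutured
cobordisms shows that the existence theorem for Weinstein structures applies to
what is left. The holes are then filled in and the homotopy class is corrected.
For $n>2$ we dispense with all these steps.

We do keep two arguments from \cite{EM}, and prove them here. The
$4$-dimensional handle of Section \ref{sec:four} is a special case of the
construction in \cite[Sections 3.2 and 3.3]{EM}. The idea of subtracting and
restoring a closed $1$-form is Eliashberg and Murphy's. The use of Theorem
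\ref{thm:loose} at the positive end follows \cite{CMP} and
\cite[Section 2.3]{EM}. Also, Theorem \ref{thm:BEM}(b) is applied to product
cobordisms in \cite[Section 3.1]{EM}, and to the levels of a Morse function by
Bertelson and Meigniez \cite{BM}, who take their handles from \cite{EM}.

Liouville handles of index at most $n$ are due to Weinstein \cite{Wei}. Round
handles were introduced by Asimov \cite{Asi}. For symplectic round handles of
index less than $n$ see Adachi \cite{Ada}. The closest relative of our round
handle is Huang's construction \cite{Hua} of Liouville domains as mapping tori
of \emph{contracting} contact embeddings. Thickening a flow to a Liouville
manifold goes back to the examples of McDuff \cite{McD} and Mitsumatsu
\cite{Mit}. See \cite{MNW} for higher dimensions, and Hozoori \cite{Hoz} for
flows on $3$-manifolds with boundary. Making an expanding map injective by
means of contracted coordinates is familiar from Smale's solenoid. Winding a
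large ball around a torus recalls an embedding trick of Polterovich used by
Guth \cite{Gut}.

\section{Preliminaries on handles and collars}

\subsection{Liouville handles}\label{sec:handles}

For a product $H=A\times B$ of compact manifolds put $\p_-H=\p A\times B$ and
$\p_+H=A\times\p B$. We call $H$ a \emph{handle of index $k$} if $A=D^k$ and
$B$ is a disc, and a \emph{round handle of index $k$} if $A=S^1\times D^k$ and
$B$ is a disc. A \emph{Liouville structure} on $H$ is a Liouville form whose
field points strictly inward along $\p_-H$ and strictly outward along $\p_+H$.

{\sl Products.} If $\lambda$ and $\lambda'$ are Liouville structures on
$A\times B$ and $A'\times B'$, then $\lambda+\lambda'$ is one on
$(A\times A')\times(B\times B')$. Indeed, its Liouville field is $Z+Z'$, and
transversality survives when we round the corners of $A\times A'$ and
$B\times B'$. Products of copies of the \emph{saddle}
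$(D^1_q\times D^1_p,\ 2p\,dq+q\,dp)$ and of the disc
$(D^0\times D^2,\ \frac12(p\,dq-q\,dp))$ are the \emph{Weinstein handles}, of
all indices $k\leq n$ in dimension $2n$. In these $B$ may be taken arbitrarily
small. In particular, for $k=1$ we may assume that both components of $\p_-H$
embed in any given Darboux chart.

{\sl Gluing.} Near a transverse hypersurface, the Liouville flow puts a
Liouville form in the shape $e^s\alpha$, where $\alpha$ is the induced contact
form. Hence Liouville manifolds can be glued along faces which carry the same
contact form. By uniqueness of collars, it also follows that two Liouville forms
inducing the same contact form on a positive (or negative) face can be made
equal near any compact part of its interior, by an isotopy fixing the face.

{\sl Attaching.} Let $(Y,\alpha)$ be a compact contact manifold, possibly with
boundary, let $(H,\lambda)$ be a Liouville handle or round handle, and let
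$i:\p_+H\to\Int Y$ be a contact embedding. For small $c>0$ there is a function
$g$ on $Y$, negative in the interior and vanishing transversely on $\p Y$, with
$i^*(e^g\alpha)=c\lambda|_{\p_+H}$. Glue $(H,c\lambda)$ to the bottom of the
collar $(\{g\leq s\leq0\},e^s\alpha)$. The Liouville field enters through both
faces at the new corner, so this corner can be rounded transversely to it. We
say that $H$ is \emph{attached under} $Y$. The result has a Liouville structure
with positive boundary $(Y,\alpha)$. Its negative boundary contains a contact
copy of the complement in $Y$ of a small neighborhood of $i(\p_+H)$. Smoothly,
it depends only on the isotopy class of $i$. Attaching $H$ \emph{over} $Y$
along $\p_-H$ is defined symmetrically. Attaching a Weinstein handle of index
$n$ under $Y$ changes $Y$ by a contact $(+1)$-surgery.

\subsection{Trading handles for round handles}

A smooth cobordism is \emph{elementary} if it consists of a collar and a single
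handle or round handle.

\begin{lemma}\label{lm:decomposition}
A connected cobordism of dimension $2n\geq4$ with both ends non-empty is a
product or a composition of elementary cobordisms, with handles of index
$1\leq k\leq n+1$ and round handles of index $n+1\leq k\leq2n-2$.
\end{lemma}

\begin{proof}
Take a Morse function $f$ on the cobordism without critical points of index $0$
or $2n$, see \cite[\S8]{Mil}. Near a critical point of index $k\geq n+2$ write
$$f=f(0)-|x|^2-|y|^2+|z|^2,\qquad x\in\R^2,\quad y\in\R^{k-2},\quad
z\in\R^{2n-k}.$$
Add to $f$ the function $\sigma(|y|^2+|z|^2)\,b(|x|^2)$. Here $\sigma$ is a
cut-off function equal to $1$ near $0$, and $b:[0,\infty)\to\R$ is supported in
$[0,\delta]$, with $b'(0)=2$ and $b''<0$ on $[0,\delta)$. Since
$|b|\leq2\delta$, we have $|\sigma'b|<1$ for small $\delta$. Then all critical
points in the chart satisfy $y=z=0$. They are the origin, now of index $k-2$,
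and the circle $\{b'(|x|^2)=1\}$. The circle is non-degenerate of index $k-1$,
with trivial stable and unstable bundles, so it contributes a round handle of
index $k-1$. Repeat until no isolated critical point has index above $n+1$, and
then move the critical points and circles to distinct levels.
\end{proof}

\subsection{Two consequences of the overtwisted $h$-principle}

The space of linear symplectic forms defining a given orientation of $\R^{2n}$
is homotopy equivalent to $SO(2n)/U(n)$, which is simply connected. Obstruction
theory therefore gives the following fact.
\begin{itemize}
\item[$(*)$] Suppose that $X$ is obtained, up to homotopy, from a possibly
empty subspace $A$ by adding cells of dimension at most $1$. Then two almost
symplectic forms on $X$ which agree along $A$ and define the same orientation
are homotopic relative to $A$.
\end{itemize}
Note also that almost symplectic forms along a hypersurface $\{s=0\}$
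correspond bijectively to almost contact structures $(\alpha,\om)$ on it, by
the formula $ds\wedge\alpha+\om$.

\begin{lemma}\label{lm:elementary}
Let $E$ be an elementary cobordism as in Lemma \ref{lm:decomposition}, and
suppose that its handle or round handle $H$ admits some Liouville structure
$\lambda_H$. Then every almost symplectic form $\eta$ on $E$ is homotopic, with
no boundary condition, to $d\lambda$ for a Liouville structure $\lambda$ which
makes all components of $\p E$ overtwisted.
\end{lemma}

\begin{proof}
Write $E=H\cup([0,1]\times Y)$ with $\p_+H\subset0\times Y$. After a reflection
of $H$, the forms $d\lambda_H$ and $\eta$ define the same orientation. Extend
$\lambda_H$ slightly beyond $H$, and choose the collar coordinate $s$ so that
$\p_s$ is its Liouville field near $\p_+H$. Since $H$ retracts to a point or a
circle, by $(*)$ we may assume that $\eta=d\lambda_H$ near $H$.

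The almost contact structure induced on $0\times Y$ is now contact near
$\p_+H$. By Theorem \ref{thm:BEM}(a), a further homotopy of $\eta$, fixed on
$H$, turns it into $(\alpha,d\alpha)$, where $\alpha$ is contact and
overtwisted on each component of $Y\setminus\p_+H$. Put $\lambda=\lambda_H$ on
$H$ and $\lambda=e^s\alpha$ on $[0,1]\times Y$. The forms $d\lambda$ and $\eta$
agree along the deformation retract $H\cup(0\times Y)$, so they are homotopic.
Finally, round the corner away from the overtwisted discs. The faces $\p_\pm H$
have no closed components, so each component of $\p E$ contains a copy of one
of these discs.
\end{proof}

\begin{lemma}\label{lm:collar}
Let $\eta$ be an almost symplectic cobordism structure on $[0,1]\times Y$,
equal to $d\lambda_\pm$ near the ends, and suppose that all boundary components
are overtwisted. Then $\eta$ is homotopic relative to the boundary to
$d\lambda$, where $\lambda=\lambda_-$ near $0\times Y$ and $\lambda=c\lambda_+$
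near $1\times Y$ for a constant $c>0$.
\end{lemma}

\begin{proof}
Choose the coordinate $s\in[0,1]$ so that $\p_s$ is the Liouville field near
both ends, and write $\eta=e^s(ds\wedge\alpha_s+\om_s)$. The path
$(\alpha_s,\om_s)$ of almost contact structures on $Y$ is constant and contact
near $s=0,1$. By Theorem \ref{thm:BEM}(b) we may assume that $\om_s=d\alpha_s$
for all $s$. Let $R_s$ be the Reeb field of $\alpha_s$. Choose a function
$\kappa(s)$ with $\kappa=s$ near $0$, $\kappa'=1$ near $1$, and
$\kappa'+\dot\alpha_s(R_s)>0$ everywhere. For $\lambda=e^{\kappa}\alpha_s$ we
have
$$d\lambda=e^{\kappa}\bigl(ds\wedge(\kappa'\alpha_s+\dot\alpha_s)
+d\alpha_s\bigr).$$
A form $ds\wedge\gamma+d\alpha_s$ is non-degenerate whenever $\gamma(R_s)>0$,
and this condition on $\gamma$ is convex. Hence $d\lambda$ is symplectic and
homotopic to $\eta$ as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

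\subsection{Reduction to two models}

The next two propositions are proved in Sections \ref{sec:four} and
\ref{sec:round}.

\begin{prop}\label{prop:four}
Let $B_+$ and $B_-$ be compact contact $3$-balls, with $\Int B_-$ overtwisted.
Then the handle $D^3\times[-1,1]$ of index $3$ has a Liouville structure whose
positive faces $D^3\times\{\pm1\}$ are contactomorphic to $B_\pm$.
\end{prop}

\begin{prop}\label{prop:round}
For $n\geq3$ the round handle $(S^1\times D^{2n-2})\times D^1$ has a Liouville
structure.
\end{prop}

\begin{cor}\label{cor:models}
All handles and round handles in Lemma \ref{lm:decomposition} have Liouville
structures.
\end{cor}

\begin{proof}
For handles of index at most $n$ use Weinstein handles. For index $n+1$
multiply the handle of Proposition \ref{prop:four} by $n-2$ saddles. For the
round handle of index $n+m$, where $1\leq m\leq n-2$, multiply the
$(2m+4)$-dimensional round handle of Proposition \ref{prop:round}, which has
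index $2m+2$, by $n-m-2$ saddles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find disjoint cobordisms $E_\pm\subset W$ with connected complement
and with $\p_\pm E_\pm=\p_\pm W$. They will carry Liouville structures which
equal $\lambda_\pm$ near $\p_\pm W$, whose differentials are homotopic to
$\eta$ relative to $\p_\pm W$, and for which all components of $\p_+E_-$ and
$\p_-E_+$ are overtwisted.

{\sl The negative end.} Attach Weinstein $1$-handles over $\p_-W$, away from an
overtwisted disc, so as to join all its components. The resulting cobordism
$E_-$ has a connected overtwisted positive end. Since $W$ is connected, $E_-$
embeds in $W$, preserving orientation, as a neighborhood of the union of
$\p_-W$ and some disjoint arcs. The homotopy condition follows from $(*)$.

{\sl The positive end, $n=2$.} Fix an overtwisted component $Y_0$ of $\p_+W$.
Taking parallel copies, we find in $Y_0$ as many disjoint overtwisted discs as
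we wish. Keep one of them aside. For every other component of $\p_+W$, choose a
ball $B_+$ in it and a separate overtwisted ball $B_-\subset Y_0$. Attach the
handle of Proposition \ref{prop:four} under $\p_+W$ along each such pair. The
resulting cobordism $E_+$ has a connected overtwisted negative end. Seen from
$\p_+W$, these handles are $1$-handles. So $E_+$ also embeds along arcs, and
$(*)$ applies again.

{\sl The positive end, $n>2$.} We treat each component $Y$ of $\p_+W$
separately. Deform $\lambda_+$ inside a collar of $Y$ so as to create a
cancelling pair of Weinstein handles of indices $n-1$ and $n$, see
\cite[Chapter 12]{CE}. The part $E_Y$ of the collar above the intermediate
level is obtained by attaching the $n$-handle under $Y$ along a Legendrian
sphere. Attach it instead along a formally isotopic loose sphere. By Theorem
\ref{thm:loose} this is possible and makes the negative end overtwisted.

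A formal Legendrian embedding suffices to attach the handle in the almost
symplectic category: its homotopy of differentials gives the framing, and a
path of almost contact structures to place on the collar. The formal isotopy
therefore identifies the new cobordism with $E_Y$, and gives a homotopy
relative to $Y$ between the two symplectic forms. Let $E_+$ be the union of the
cobordisms $E_Y$ with their new forms.

{\sl The middle.} Apply Lemma \ref{lm:decomposition} to the closure of
$W\setminus(E_-\cup E_+)$. This presents $W$ as a stack of disjoint cobordisms
$E_-,E_1,\dots,E_\ell,E_+$ separated by products, where the $E_j$ are
elementary. By Corollary \ref{cor:models} and Lemma \ref{lm:elementary}, each
$E_j$ has a Liouville structure in the homotopy class of $\eta$ with all
boundary components overtwisted. Extending the homotopies over the products, we
may assume that $\eta$ is the differential of the chosen Liouville form near
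each of $E_-,E_1,\dots,E_\ell,E_+$. Now fill in the products by Lemma
\ref{lm:collar}, starting from the bottom. At each step multiply all forms
higher up by the constant $c$ of that lemma. The result is the required
Liouville structure.
\end{proof}

\subsection{The $4$-dimensional handle}\label{sec:four}

\begin{proof}[Proof of Proposition \ref{prop:four}]
We write down the form near an annulus in $H=D^3\times[-1,1]$, and show that
the complement of the annulus needs only a $1$-handle.

{\sl The form near the annulus.} Choose transverse unknots
$K_\pm\subset\Int B_\pm$ with self-linking numbers $\slk(K_\pm)=\mp1$, such
that $K_-$ misses some overtwisted disc $O\subset\Int B_-$. In the model
$\cos r\,dz+r\sin r\,d\varphi$ one can take the circles $\{z=0,\ r=r_0\}$, with
$r_0$ small for $K_+$ and slightly greater than $\pi$ for $K_-$. For $O$ take a
small vertical translate of $\{z=0,\ r\leq\pi\}$.

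Let $K\subset\Int D^3$ be a round circle bounding a flat disc $\Delta$. Take
coordinates $(x,u,t)$ near $K$, where $x\in K$, $(\sqrt u,t)$ are normal polar
coordinates, and $\Delta=\{t=0\}$. Let $p$ be the coordinate on $[-1,1]$. The
form
$$\lambda_0=p\,dx+u\,dt$$
is Liouville near $K\times[-1,1]$, and we use it to orient $H$. By the
neighborhood theorem for transverse knots, applied with the Seifert framing, we
can identify $(B_\pm,K_\pm)$ with $(D^3,K)\times\{\pm1\}$ so that the contact
structures are defined by forms $\alpha_\pm$ equal to $\pm dx+u\,dt$ near $K$.
Both forms are positive for the boundary orientation of $H$.

The form $dt$ extends from a punctured neighborhood of $K$ to a closed $1$-form
$\tau$ on $D^3\setminus K$. Since $\p D^3$ and $O$ are simply connected, we can
take $\tau=0$ near them. We also write $\tau$ for the pull-back to
$(D^3\setminus K)\times[-1,1]$. Fix $\eps>0$ so small that the tube
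$\{u\leq2\eps\}$ misses $O$, the above formulas hold on it, and
$\alpha_\pm-c\tau$ is contact on $D^3\setminus K$ for all $c\in[0,\eps]$. The
last condition holds near $K$ for every $c$, and elsewhere for small $c$ by
compactness.

{\sl The complement.} Let $\Omega$ be the half-strip
$\{|p|\leq1,\ u\geq\eps/4\}$ with its corners rounded convexly within
$\{u<\eps/2\}$. Remove from $H$ the points near $K\times[-1,1]$ with
$(p,u)\notin\Omega$, and call the rest $X$. Its boundary consists of $\p_-H$
and a connected smooth face $Y$. The Liouville field
$p\,\p_p+(u-\eps)\p_u$ of $\lambda_0-\eps\,dt$ is radial from an interior point
of $\Omega$, so it points outward along $\p\Omega$. Hence
$\lambda_0-\eps\,dt$ and $\alpha_\pm-\eps\tau$ together define a contact form
$\alpha$ on $Y$. It is overtwisted, because nothing has changed near $O$.

The set $X\cap(\Delta\times[-1,1])$ is a $3$-ball bounded by a sphere
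$S\subset Y$. Removing a neighborhood of this ball from $X$ leaves the product
of a spherical shell with $[-1,1]$, which is a collar of $\p_-H$. Thus $X$ is
smoothly obtained by attaching a $1$-handle $H_1=D^1\times D^3$ under $Y$,
along a tubular neighborhood $i:\p_+H_1=D^1\times S^2\to Y$ of $S$.

We claim that the Euler number of $\ker\alpha$ on $S$ is zero. The tangent
field of $\p\Omega$ gives a non-vanishing section of $\ker\alpha$ over the
annulus $S\cap\{u\leq\eps\}$, equal to $\pm\p_u$ near its ends. The rest of $S$
consists of two Seifert discs, for parallel copies of $K_+$ and $K_-$.
Coorienting $S$ by $\p_t$ orients their boundaries positively with respect to
$\alpha_\pm$. The obstructions to extending the section over the discs do not
change when $\alpha_\pm-\eps\tau$ is deformed to $\alpha_\pm$. So they equal
$-\slk(K_+)$ and $-\slk(K_-)$, and their sum is zero.

Give $H_1$ its Weinstein structure. The contact structure on $\p_+H_1$ also has
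Euler number zero, because $H_1$ is contractible. Cooriented plane fields on
$D^1\times S^2$ are classified by this number. Hence $\ker\alpha$ is homotopic
relative to $\p Y$ to a plane field for which $i$ is a contact embedding. By
Theorem \ref{thm:BEM}(a) this plane field can be taken contact and overtwisted.
By Theorem \ref{thm:BEM}(b) and Gray's theorem it is then isotopic to
$\ker\alpha$. So $i$ is isotopic to a contact embedding into $(Y,\ker\alpha)$.
Attaching $H_1$ along this embedding gives a Liouville structure $\lambda'$ on
$X$ with positive boundary $(Y,\alpha)$ and negative boundary $\p_-H$. As noted
in Section \ref{sec:handles}, we may assume that
$\lambda'=\lambda_0-\eps\,dt$ near $Y\cap\{u\leq\eps\}$.

{\sl Conclusion.} The forms $\lambda'+\eps\tau$ on $X$ and $\lambda_0$ on
$H\setminus X$ fit together to a Liouville form $\lambda$ on $H$. Near $\p_-H$
it equals $\lambda'$, so its field points inward there. On $D^3\times\{\pm1\}$
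it restricts to the positive contact forms $\alpha_\pm$, so its field points
outward there.
\end{proof}

\subsection{The round handle}\label{sec:round}

Let $n\geq3$. Consider the $(2n-3)$-dimensional manifold and the $1$-form
$$V=\Bigl\{(\rho,\theta)\in\R^{n-1}\times\R^{n-1}:\ \rho_j>0,\ \sum\rho_j=1
\Bigr\},\qquad a=\sum\rho_j\,d\theta_j .$$
The form $a$ is contact. Indeed, it is the pull-back of the standard contact
form $\alpha_{\rm st}$ on $S^{2n-3}\subset\C^{n-1}$ under the local
diffeomorphism
$$w(\rho,\theta)=\bigl(\sqrt{\rho_1}\,e^{i\theta_1},\dots,
\sqrt{\rho_{n-1}}\,e^{i\theta_{n-1}}\bigr).$$
Let $q$ be the last coordinate on $V\times\R$. Fix a closed Euclidean ball
$D\subset V\times\R$ with center $(v_0,0)$ and radius $r$.

\begin{lemma}\label{lm:map}
There is an orientation preserving embedding $\phi:D\to\Int D$ with
$$\phi^*a=Ga,\qquad \phi^*dq=dh+\delta\,dq,$$
where the functions $G\geq2$ and $h$ do not depend on $q$, and
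$\delta\in(0,1)$ is a constant.
\end{lemma}

\begin{proof}
Let $\mu>0$ be a lower bound for all $\rho_j$ on $D$. The compact set
$$P=\{z\in S^{2n-3}:\ |z_j|^2\geq\mu\ \text{ for all }j\}$$
is not the whole sphere. This is where we use $n\geq3$. The complement of a
point in the sphere is contactomorphic to the standard $\R^{2n-3}$, see
\cite[Proposition 2.1.8]{Gei}, and there every compact set can be shrunk by
contact dilations. By Darboux's theorem, a neighborhood of $P$ therefore has a
contact embedding $J$ into the ball of radius $r/2$ about $v_0$ in $V$. Write
$J^*a=f\alpha_{\rm st}$, where $f>0$, and define
$$\phi(\rho,\theta,q)=\bigl(J(w(\rho,N\theta)),\ h(\theta)+\delta q\bigr),
\qquad h(\theta)=\sum c_j\theta_j .$$
Then $\phi^*a=Ga$ with $G=Nf(w(\rho,N\theta))$. Fix $N$ with
$N\min_Pf\geq2$. Choose the constants $c_j$ linearly independent over
$\mathbb Q$, and so small that $|h|<r/4$ on $D$. For $0<\delta<1/4$ the map
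$\phi$ sends $D$ into $\Int D$. It multiplies the volume form
$a\wedge(da)^{n-2}\wedge dq$ by $\delta G^{n-1}$, so it is an orientation
preserving immersion.

If two distinct points of $D$ have the same image, then their coordinates
$\theta$ differ by a non-zero vector $\gamma\in\frac{2\pi}{N}\Z^{n-1}$ with
$|\gamma|\leq2r$ and $|h(\gamma)|\leq2r\delta$. There are only finitely many
non-zero lattice vectors of length at most $2r$, and $h$ vanishes on none of
them. Hence $\phi$ is injective for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
{\sl The solid torus.} Identify $D$ with the unit ball in $\R^{2n-2}$. By the
disc theorem \cite{Pal}, we have $\phi(y)=\psi(y/2)$ for a diffeomorphism
$\psi$ of $\R^{2n-2}$ which is isotopic to the identity with support in
$\Int D$. This formula extends $\phi$ to a diffeomorphism of $\R^{2n-2}$. In
the mapping torus
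$$(\R\times\R^{2n-2})\big/\,(t,y)\sim(t-1,\phi(y))$$
let $M$ be the image of the map
$$\Phi:[0,1]\times D\to[0,1]\times D,\qquad
\Phi(t,y)=\bigl(t,\psi(2^{t-1}y)\bigr).$$
The slices of $M$ grow from $\phi(D)$ at $t=0$ to $D$ at $t=1$, and these two
slices are identified. The boundary of $M$ is the level set
$\{2^{1-t}|\psi^{-1}(y)|=1\}$. The function defining it is smooth across the
seam near this level, because $\psi$ is the identity near $\p D$. It strictly
decreases along $\p_t$, so $\p_t$ points strictly into $M$ along $\p M$. Since
$\Phi(1,y)\sim\Phi(0,\psi(y))$, the manifold $M$ is a disc bundle over the
circle with monodromy $\psi$. Hence $M\cong S^1\times D^{2n-2}$.

{\sl The form.} Let $\chi:[0,1]\to[0,1]$ be a non-decreasing smooth function
equal to $0$ near $0$ and to $1$ near $1$. On $[0,1]\times D\times\R$, with
last coordinate $p$, set
\begin{equation}\label{eq:lambda}
\lambda=(1-\chi(t))\,(2^t a+p\,dq)+\chi(t)\,(2^{t-1}\phi^*a+p\,\phi^*dq).
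\end{equation}
The form multiplied by $\chi$ is the pull-back of $2^ta+p\,dq$ under the gluing
map. So $\lambda$ defines a smooth form on $M\times\R$. We claim that it is a
Liouville structure on $M\times[-\eps,\eps]$ for small $\eps>0$.

By Lemma \ref{lm:map} we have $\lambda=Fa+p\beta$, where
$$F=2^t\bigl(1+\chi\,(G/2-1)\bigr),\qquad \beta=b\,dq+\chi\,dh,\qquad
b=1-(1-\delta)\chi .$$
Here $F$ does not depend on $q$, the function $b$ depends only on $t$, and
$$F>0,\qquad \p_tF>0,\qquad b>0,\qquad b'\leq0 .$$
We compute
$$d\lambda=d(Fa)+dp\wedge\beta+p\,dt\wedge(b'\,dq+\chi'\,dh).$$
The form $d(Fa)$ involves only the variables $(t,\rho,\theta)$. It is
symplectic in them, since $a$ is contact and $\p_tF>0$. As $\beta(\p_q)=b>0$,
the form $d\lambda$ is non-degenerate along $\{p=0\}$. There
$\iota(\p_t)d\lambda=(\p_tF)a$, so the Liouville field is
$Z=(F/\p_tF)\,\p_t$. By compactness of $M$, for small $\eps$ the form
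$d\lambda$ is symplectic on $M\times[-\eps,\eps]$, we have $dt(Z)>0$, and $Z$
points strictly inward along $\p M\times[-\eps,\eps]$.

Finally, evaluate the identity $\iota(Z)d\lambda=\lambda$ on $\p_q$. This gives
$b\,dp(Z)+p\,b'\,dt(Z)=pb$, that is,
$$dp(Z)=p\Bigl(1-\frac{b'}{b}\,dt(Z)\Bigr).$$
The factor in parentheses is at least $1$. Hence $Z$ points strictly outward
along $M\times\{\pm\eps\}$. This proves Proposition \ref{prop:round}, and with
it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} J.~Adachi, \emph{Generalizations of twists of contact structures
to higher-dimensions via round surgery}, arXiv:1610.09672.

\bibitem{Asi} D.~Asimov, \emph{Round handles and non-singular Morse--Smale
flows}, Ann. of Math. \textbf{102} (1975), 41--54.

\bibitem{BM} M.~Bertelson and G.~Meigniez, \emph{Conformal symplectic
structures, foliations and contact structures}, arXiv:2107.08839.

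\bibitem{BEM} M.~S.~Borman, Y.~Eliashberg and E.~Murphy, \emph{Existence and
classification of overtwisted contact structures in all dimensions}, Acta Math.
\textbf{215} (2015), 281--361.

\bibitem{CMP} R.~Casals, E.~Murphy and F.~Presas, \emph{Geometric criteria for
overtwistedness}, J. Amer. Math. Soc. \textbf{32} (2019), 563--604.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and
back}, AMS Colloquium Publications 59, 2012.

\bibitem{Eli89} Y.~Eliashberg, \emph{Classification of overtwisted contact
structures on $3$-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

\bibitem{EM} Y.~Eliashberg and E.~Murphy, \emph{Making cobordisms symplectic},
J. Amer. Math. Soc. \textbf{36} (2023), 1--29; arXiv:1504.06312.

\bibitem{Gei} H.~Geiges, \emph{An introduction to contact topology}, Cambridge
University Press, 2008.

\bibitem{Gut} L.~Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math.
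\textbf{172} (2008), 477--489.

\bibitem{Hoz} S.~Hozoori, \emph{Bi-contact plugs and dynamical hyperbolicity},
arXiv:2610.11243.

\bibitem{Hua} Y.~Huang, \emph{A dynamical construction of Liouville domains},
arXiv:1910.14132.

\bibitem{MNW} P.~Massot, K.~Niederkr\"uger and C.~Wendl, \emph{Weak and strong
fillability of higher dimensional contact manifolds}, Invent. Math.
\textbf{192} (2013), 287--373.

\bibitem{McD} D.~McDuff, \emph{Symplectic manifolds with contact type
boundaries}, Invent. Math. \textbf{103} (1991), 651--671.

\bibitem{Mil} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem},
Princeton University Press, 1965.

\bibitem{Mit} Y.~Mitsumatsu, \emph{Anosov flows and non-Stein symplectic
manifolds}, Ann. Inst. Fourier \textbf{45} (1995), 1407--1421.

\bibitem{Mur} E.~Murphy, \emph{Loose Legendrian embeddings in high dimensional
contact manifolds}, arXiv:1201.2245.

\bibitem{Pal} R.~Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math.
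Soc. \textbf{11} (1960), 274--277.

\bibitem{Wei} A.~Weinstein, \emph{Contact surgery and symplectic handlebodies},
Hokkaido Math. J. \textbf{20} (1991), 241--251.

\end{thebibliography}
\end{document}
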